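# Stable traveling pulses in Class-I excitable media: closed-form solutions and a proof of the threshold laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the normal-form model of a Class-I excitable medium, with equal diffusion of both fields, supports nonlinearly stable traveling pulses. These pulses were previously known only numerically. The proof covers an open set of parameters in the relaxation regime. It rests on a closed-form front whose spectrum is controlled by an explicit sum of squares. The pulses end at a heteroclinic line and at a SNIC (saddle-node on the invariant circle) line, and they remain stable up to both. We derive the logarithmic law for the pulse width at the first line and a crossover formula at the second. The heteroclinic line lies where the local dynamics has no saddle loop, so the logarithmic law need not be inherited from one. We also give a two-parameter family of pulses in closed form.

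---

An excitable system rests at a stable state, but answers a large enough stimulus with a long excursion. When such elements are coupled by diffusion the excursion can travel as a pulse, as it does in nerve and cardiac tissue. In Class-II systems the excursion is the remnant of a cycle born near a Hopf bifurcation. In Class-I systems a saddle sets the threshold, and the cycle disappears with infinite period at a saddle-loop or SNIC bifurcation [1].

For Class-II media of FitzHugh–Nagumo type, the stability of pulses is a classical theorem [2]. For Class I, waves have been analyzed in models built on a ring of states [3]. Arinyo-i-Prats *et al.* [4] introduced a normal-form model containing both routes to Class-I excitability and found stable pulses numerically. They observed a logarithmic growth of the width at a bifurcation they called Heteroclinic I, and related it to the temporal saddle loop. At the SNIC they found the width ill defined, and measured a square-root law for a spatial eigenvalue instead.

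Moreno-Spiegelberg *et al.* [5] completed the numerical bifurcation diagram. They identified Heteroclinic I as a T-point, a bifurcation known from other excitable media [6], and found a square-root singularity of the speed at the SNIC. Sandstede and Scheel [7] had shown that pulses near a T-point can be stable, under hypotheses on the constituent fronts. To our knowledge, neither the existence nor the stability of a traveling pulse has been proved in the model of [4,5].

In this Letter we prove both, construct the two bifurcation lines, and derive the scaling laws at each. No step relies on numerical computation.

The model, written as in Eq. (1) of [5], is

$$
\begin{aligned}
\partial_tu&=v+\partial_{xx}u,\\
\partial_tv&=-u^3+\mu_2u+\mu_1+v(\nu+bu-u^2)+\partial_{xx}v .
\end{aligned}\tag{1}
$$

Let $R^2=\nu+b^2/4$, $u=b/2+\sqrt3Ry$ and $v=\sqrt3R^3w/4$. Measuring $x$ in units of $2/R$ and $t$ in units of $4/R^2$ gives

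$$
\partial_ty=w+\partial_{xx}y,\qquad \partial_tw=\varepsilon g(y)+f(y)w+\partial_{xx}w, \tag{2}
$$

$$
f=4-12y^2,\qquad g=-(y-y_0)(y-y_1)(y-y_2),\qquad \varepsilon=48/R^2 .
$$

The roots satisfy $y_0+y_1+y_2=-\sqrt3b/(2R)$. For fixed $\nu$ and $b$ we use the two lower roots $y_0\le y_1$ as control parameters in place of $\mu_1,\mu_2$. Our theorems concern small $\varepsilon$. This includes the value $\nu=1$ of [4] with $b$ large, for which $y_0,y_1\approx-1$ gives $y_2\approx2-\sqrt3$.

We first describe the temporal system. With $n=w-4y+4y^3$, homogeneous solutions obey $dy/dt=4y-4y^3+n$ and $dn/dt=\varepsilon g(y)$. For small $\varepsilon$, trajectories creep along the attracting branches $|y|>1/\sqrt3$ of the nullcline, in the direction given by the sign of $g$. They jump from the folds $y=\pm1/\sqrt3$ to $y=\mp2/\sqrt3$ [8,9].

Let $y_0$ be near $-1$, let $|y_2|\le0.55<1/\sqrt3$, and keep $y_1$ away from the fold and from $y_2$. Then $y_0$ is a stable node, $y_1$ a saddle and $y_2$ a repeller. One unstable separatrix of the saddle goes directly to $y_0$. The other visits the upper branch, drops to $y\approx-2/\sqrt3$ and returns to $y_0$ from below. This is Class-I excitability, and $y_0=y_1$ is a SNIC. In particular, there is no saddle loop when $y_0$ and $y_1$ are both near $-1$.

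In the moving frame $\xi=x-ct$, a traveling wave $U=(y,w)$ satisfies

$$
w=-y''-cy',\qquad (\partial^2+c\partial)^2y+f(y)(\partial^2+c\partial)y=\varepsilon g(y), \tag{3}
$$

where $\partial$ and the prime denote $d/d\xi$. We regard (3) as a flow in $\mathbb R^4$. The terms odd in $c$ add up to $c(2y'''+fy')$, and they vanish whenever $y''=2y^3-2y+\text{const}$.

This observation yields pulses in closed form. For $0<\varepsilon<8$ and $0<\beta<1/2$, put

$$
c^2=4-\frac\varepsilon2,\qquad a^2=1-\frac{(1-2\beta)\varepsilon}{12},\qquad k^2=6a^2-2 .
$$

Then

$$
Y\equiv y+a=\frac{k^2}{2a+\sqrt{2-2a^2}\,\cosh k\xi} \tag{4}
$$

solves (3) with $g=-Y^3+\beta(6aY^2-k^2Y)$. Indeed $Y'^2=k^2Y^2-4aY^3+Y^4$, so the odd terms vanish and the even ones are

$$
y''''+(f+c^2)y''=(k^2-c^2)(6aY^2-k^2Y)-2(4-c^2)Y^3=\varepsilon g .
$$

For $\beta=9/20$ the roots of $g$ tend to $(-1,\tfrac15,\tfrac12)$ as $\varepsilon\to0$, so these pulses travel in a Class-I medium.

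At $\varepsilon=0$ and $c=2$ the same calculation gives a front and a back,

$$
U_f=\big(-z,\;2(1-z)(1-z^2)\big),\qquad U_b=-U_f,\qquad z=\tanh\xi . \tag{5}
$$

They form a loop through $y=\pm1$. We say that a pulse *follows the loop* if its speed is near $2$, its leading edge decays exponentially, and its orbit goes once around a fixed small neighborhood of the loop. Our main result describes the domain of these pulses.

**Theorem 1.** *There are constants $\chi,c_1>0$ such that, for all small $\delta$, the following holds in the range*

$$
|y_0+1|\le\delta,\qquad 0<\varepsilon\le\delta^2,\qquad y_0\le y_1<y_2,\qquad |y_2|\le0.55 .
$$

*For fixed $\nu,b$ there are $C^1$ functions of $(y_0,y_1)$,*

$$
y_L=y_0-\chi(y_0+1)+o(\delta),\qquad c=2+c_1(y_0+1)+o(\delta), \tag{6}
$$

*whose remainders have first derivatives $o(1)$ as $\delta\to0$, with these properties.*

*(a) If $y_1>y_L$, exactly one pulse on the rest state $y_0$ follows the loop, up to translation, and its speed is $c$. If $y_1<y_L$ there is none.*

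*(b) If $y_1>\max(y_0,y_L)$, the $L^2$ spectrum of the pulse consists of a simple eigenvalue $0$ and a part in $\operatorname{Re}\lambda\le-\mathrm{const}<0$. Solutions starting close to the pulse in $H^1$ converge exponentially to a translate of it.*

By uniqueness, the pulses (4) with $\beta=9/20$ are among these, and hence stable, when $\varepsilon$ is small.

The proof has four steps. The first two concern the front (5), and the last two join it to the back. Let $J(U)$ be the Jacobian of the reaction terms in (2), and let $\mathcal L=\partial^2+2\partial+J(U_f)$ at $\varepsilon=0$. Following Sattinger [10] we introduce an exponential weight, $L_0=e^{\xi}\mathcal Le^{-\xi}$:

$$
L_0\begin{pmatrix}\phi\\ \psi\end{pmatrix}=\begin{pmatrix}\phi''-\phi+\psi\\ \psi''+(3-12z^2)\psi+48z(1-z)(1-z^2)\phi\end{pmatrix}.
$$

**Lemma 1.** *For some $\lambda_*>0$, the only $L^2$ spectrum of $L_0$ in $\operatorname{Re}\lambda\ge-2\lambda_*$ is the algebraically simple eigenvalue $0$, with eigenfunction $e^\xi U_f'$.*

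*Proof.* The essential spectrum is $(-\infty,-1]$, and $L_0$ is a bounded perturbation of $\partial^2$. Only finitely many eigenvalues therefore lie in $\operatorname{Re}\lambda\ge-1/2$, and it suffices to treat $\operatorname{Re}\lambda\ge0$. Define

$$
p=\phi'+(2z-1)\phi,\qquad \omega=\tfrac12\psi-(1-z)(1+3z)\phi . \tag{7}
$$

The kernel of this map is spanned by $e^\xi U_f'$. Using $z'=1-z^2$, one finds that the first component of $L_0(\phi,\psi)$ is $p'-(2z-1)p+2\omega$, and that (7) maps $L_0(\phi,\psi)$ to

$$
\begin{aligned}
K_1&=p''-(3-4z+2z^2)p+2\omega'+(4z-2)\omega,\\
K_2&=\omega''+(1-4z-6z^2)\omega+4(1-z^2)(1-3z)p .
\end{aligned}
$$

For real $p$ and $\omega$, expansion of both sides verifies the identity

$$
-(p+\tfrac12\omega)K_1-(\tfrac12p+\omega)K_2=X_1^2+\tfrac34X_2^2+S_{11}p^2+2S_{12}p\omega+S_{22}\omega^2-N', \tag{8}
$$

where

$$
\begin{aligned}
X_1&=\omega'+\tfrac12p'-\tfrac12(1-z)^2p+\tfrac32z\omega,\\
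X_2&=p'+\tfrac13(2+z-2z^2)\omega,\\
N&=(p+\tfrac12\omega)p'+(\tfrac12p+\omega)\omega'-\tfrac14(1-z)^2p^2\\
&\qquad+(1+2z-z^2)p\omega+\tfrac12(1+3z)\omega^2,\\
4S_{11}&=5+10z+8z^2-18z^3-z^4,\\
4S_{12}&=2+15z+6z^2-17z^3,\\
6S_{22}&=7+10z+17z^2+2z^3-2z^4 .
\end{aligned}
$$

The determinant of the symmetric matrix $S$ is given by

$$
48\det S=58+60z-265z^2-68z^3+1340z^4-28z^5-1005z^6+68z^7+4z^8 .
$$

On $[-1,1]$ its odd part is at most $60|z|\le10+90z^2$ in modulus. With $\sigma=z^2$ it follows that

$$
48\det S\ge48-355\sigma+1340\sigma^2-1005\sigma^3 .
$$

For $\sigma\le1/2$ this is at least $48-355\sigma+837\sigma^2$, whose discriminant is negative. On $[1/2,1]$ the cubic is concave and positive at both ends. Thus $\det S>0$. Since $S$ is positive definite at $z=0$, it is so throughout $[-1,1]$.

Now take an eigenfunction with eigenvalue $\lambda$, so that $(K_1,K_2)=\lambda(p,\omega)$. We integrate (8) for the real and imaginary parts and add. Unless $p=\omega=0$, the result is

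$$
\operatorname{Re}\lambda\int\big(|p|^2+\operatorname{Re}(p\bar\omega)+|\omega|^2\big)\,d\xi<0 .
$$

Hence $\operatorname{Re}\lambda\ge0$ leaves only the translation mode. A generalized eigenfunction for $\lambda=0$ also has $K_1=K_2=0$. It would therefore be a multiple of the translation mode, which is impossible. ∎

At $\varepsilon=0$ every constant $y$ solves (3). At $y=\pm1$ and $c=2$ the spatial eigenvalues are $0,2,-2,-4$. The segments $M_\pm$ of equilibria near $y=\pm1$ are thus normally hyperbolic, with one-dimensional unstable and two-dimensional stable fibers. For small $\varepsilon$ they persist as slow manifolds, together with their fibers [8].

**Lemma 2.** *At $\varepsilon=0$, $U_f$ belongs to a smooth family of fronts with speed $c_0(y_0)$, joining $y=h(y_0)$ at $\xi=-\infty$ to $y_0$ at $\xi=+\infty$. Moreover*

$$
c_1\equiv c_0'(-1)>0,\qquad \chi\equiv1+h'(-1)>0 .
$$

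*Proof.* Append $c'=0$ to (3). The union over $c$ of the stable fibers of $y_0=-1$ is three-dimensional, and so is the union of the manifolds $W^u(M_+)$. A common tangent vector along $U_f$ gives a solution $(\Phi,\hat c)$ of

$$
\mathcal L\Phi=-\hat c\,U_f' \tag{9}
$$

with $e^\xi\Phi\in L^2$. By Lemma 1, $\hat c=0$ and $\Phi\propto U_f'$. The intersection is therefore transverse in $\mathbb R^5$, which gives the family.

Any bounded solution of (9) whose first component $\hat y$ vanishes at $+\infty$ also has $e^\xi\Phi\in L^2$. The bounded solutions are thus spanned by $(U_f',0)$ and the derivative of the family. We may compute $c_1$ and $\chi$ from any bounded solution with $\hat y(+\infty)\ne0$.

Apply (7) to $e^\xi\Phi$ and write $p=e^\xi r$, so that $r=\hat y'+2z\hat y$. Equation (9) is equivalent to $K_2=0$ together with $p'-(2z-1)p+2\omega=\hat ce^\xi(1-z^2)$. Eliminating $\omega$,

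$$
(\partial-2z)(\partial+2+2z)(\partial+2-2z)r-8(1-z^2)(1-3z)r=-8\hat cz(1-z^2).
$$

With $\tau=(1+z)/2$ and $\vartheta=\tau\,d/d\tau$ this reads

$$
[(1-\tau)\vartheta+1-3\tau]\,[(1-\tau)\vartheta+\tau]\,(\vartheta+2)r-8\tau(2-3\tau)r=4\hat c\,\tau(1-2\tau).
$$

Set $r=\sum_{n\ge0}r_n\tau^n$, with $r_1=1$ and $q_n=r_{n+1}/r_n$. The orders $\tau$ and $\tau^2$ give

$$
r_0=3q_1-2,\qquad 2\hat c=15-18q_1 .
$$

The higher orders give, for $n\ge1$,

$$
q_n=\frac{n^3+5n^2+2n+16}{2n^3+14n^2+28n+28-(n+2)(n+3)(n+4)\,q_{n+1}} .
$$

If $n\ge3$ and $0\le q_{n+1}\le\frac{n+2}{n+4}$, then $0<q_n\le\frac{n+1}{n+3}$; the upper bound reduces to $n^2+3n\ge16$. The truncations of this continued fraction therefore increase to a positive solution obeying these bounds. For that solution $r_n=O(n^{-2})$, $q_2\le12/19$ and $1/3\le q_1\le19/27$. Consequently

$$
\hat c>0,\qquad r_\infty\equiv\sum_{n\ge0}r_n\ge4q_1-1>0,\qquad r_\infty>r_0 .
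$$

The function $r$ is bounded, and by its differential equation so are its derivatives. Hence $\hat y=\operatorname{sech}^2\xi\int_0^\xi r\cosh^2\xi'\,d\xi'$ yields a bounded solution of (9), with $\hat y(+\infty)=r_\infty/2$ and $\hat y(-\infty)=-r_0/2$. It follows that

$$
c_1=2\hat c/r_\infty>0,\qquad \chi=(r_\infty-r_0)/r_\infty>0. \qquad ∎
$$

Because $c_1\ne0$, the only bounded solutions of $\mathcal L\Phi=0$ are multiples of $U_f'$. So $W^u(M_+)$ and $W^s(M_-)$ meet transversally at fixed $c$. By the symmetry $U\to-U$ at $\varepsilon=0$, the same holds for $W^u(M_-)$ and $W^s(M_+)$. The back with speed $c_0(y_0)$ joins $-h(y_0)$ to $-y_0$.

Next we join the back to the front. As in Lin's method [11], we allow a jump in one coordinate and then make it vanish. Near $M_+$ there are Fenichel coordinates $(A,B,s)$, with $B=(B_1,B_2)$, in which [8]

$$
A'=\alpha A,\qquad B'=-\Gamma B,\qquad s'=\varepsilon G(s)+A\,H\cdot B . \tag{10}
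$$

Here $\alpha,\Gamma,H$ depend on all the variables and parameters, and $s=y$ on $M_+$. At $A=B=\varepsilon=0$, $s=1$ and $c=2$ we have

$$
\alpha=2,\qquad \Gamma=\operatorname{diag}(2,4),\qquad G=\frac{g}{cf}=\frac{|g(1)|}{16}\equiv G_1 .
$$

We normalize so that, to linear order and for $B_2=0$, $y=s-A-B_1$ and $w=8A$.

The resonant coefficient $H_1$ at this point decides the interaction of front and back. For $\varepsilon=0$ and $c=2$, Eq. (3) gives

$$
\big[y+\tfrac12y'+\tfrac1{16}(w'+2w)\big]'=\tfrac34(y^2-1)w .
$$

The bracket equals $s$ up to quadratic terms. The derivative of those terms along the linear flow contains no monomial $AB_1$, because $2-2=0$. The right side contains $-12AB_1$, so $H_1=-12$.

Fix a small $\rho>0$. The two transversality properties give boundary conditions for (10).

- On the section $A=\rho$, the orbits near $U_f$ that lie in the stable fiber of $y_0$ form a graph over $B$:
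$$
s=h(y_0)+O(\varepsilon+|B|),\qquad c=c_0(y_0)+O(\varepsilon+|B|). \tag{11}
$$
- On the section $B_1=\rho$, the orbits near $U_b$ that lie in $W^u(M_-)$ form a graph over $A$:
$$
B=\mathcal B(A,c),\qquad s=Z(A,c)=-c_0^{-1}(c)+O(\varepsilon+|A|). \tag{12}
$$

We use Deng's lemma [12] in the following form. Prescribe small $A(0)$ and $B(-T)$, and $s(0)$ near $1$, with $\varepsilon T$ small. Then (10) has a unique small solution on $[-T,0]$, smooth in the data, the parameters and $T$. It satisfies

$$
A=O(e^{3\xi/2}),\qquad B=O(e^{-3(\xi+T)/2}),\qquad s-\bar s=O(e^{-3T/2}),
$$

where $\bar s$ is the slow solution with $\bar s(0)=s(0)$. First derivatives obey the same bounds.

Let $T_0\le T\le\theta_0/\varepsilon$. Since $A(-T)$ and $B(0)$ are exponentially small with their derivatives, the implicit function theorem gives a unique solution and speed satisfying (11) at $\xi=0$ and $B=\mathcal B$ at $\xi=-T$. We continue it to the right in the stable fiber, and to the left by the orbit (12). The resulting profile $U_T$ has a single jump,

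$$
m(T)=s(-T)-Z(A(-T),c).
$$

Below, $o(1)$ denotes a quantity that is as small as we wish if we choose first $\rho$, then $\theta_0$ and $1/T_0$, and finally $\delta$ small.

**Lemma 3.** *Let $I=\int_{-T}^0AB_1\,d\xi$. Then $I>0$ and, with each term correct up to a factor $1+o(1)$,*

$$
m\simeq\chi(y_0+1)-\varepsilon G_1T+12I,\qquad \frac{dm}{dT}\simeq-\varepsilon G_1-24I . \tag{13}
$$

*Proof.* The back approaches $M_+$ along the $B_1$ direction, so $\zeta=B_2/B_1$ is $o(1)$ at $\xi=-T$. Since $\zeta'=-(2+o(1))\zeta+o(1)$, it remains $o(1)$. Thus $A$ and $B_1$ are positive, $\int(A+B_1)\,d\xi=O(\rho)$, and

$$
(\ln AB_1)'=O(\theta_0+A+B_1).
$$

The product $AB_1$ therefore stays comparable to each of its end values over a length $\min(T,1/\theta_0)$. Hence

$$
A(-T)+B_1(0)=o(I). \tag{14}
$$

Integrating the equation for $s$ and using (11), (12) and (14) gives the first formula. The $O(\varepsilon)$ terms are absorbed in $\varepsilon G_1T$.

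Let a dot denote $\partial_T$ at fixed $\xi$, and put $E=|\dot A|+|\dot B|+|\dot s|+|\dot c|$. Differentiating (10),

$$
(\dot A/A)'=O(E),\qquad \dot\zeta'=-(2+o(1))\dot\zeta+O(E),\qquad (\dot B_1/B_1)'=O(E+|\dot\zeta|).
$$

The boundary conditions give $\dot A(0)=0$, $\dot\zeta(-T)=o(1)$, and $\dot B_1/B_1=B_1'/B_1=-2+o(1)$ at $\xi=-T$. Deng's lemma gives $\dot s,\dot c=O(e^{-3T/2})$.

Let $Q$ be the supremum of $|\dot A/A|+|\dot B_1/B_1|+|\dot\zeta|$. Then $\int E\,d\xi\le O(\rho)Q+o(1)$, so $Q\le2+o(1)+O(\rho)Q$. It follows that $Q\le3$ and that, uniformly on $[-T,0]$,

$$
\dot A/A=o(1),\qquad \dot\zeta=o(1),\qquad \dot B_1/B_1=-2+o(1).
$$

Therefore $\partial_T(AH\cdot B)=(24+o(1))AB_1$. By (14), the $T$-derivatives of $A(-T)$, $B(0)$, $s(0)$, $c$ and $Z$ are all $o(I)$. Since $\varepsilon T\le\theta_0$, the variational equation for $s$ gives $\dot s(-T)=-(24+o(1))I$. Subtracting $s'(-T)=\varepsilon G_1(1+o(1))+o(I)$ proves the second formula. ∎

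*Proof of Theorem 1(a).* By (13), $m$ is strictly decreasing. For small $\delta$ it is positive at $T_0$ and negative at $\theta_0/\varepsilon$, so it has exactly one zero. This zero is a $C^1$ function of the parameters, and it tends to infinity as $\delta\to0$.

At the zero, $I=O(\delta)$. This follows from (13) if $\varepsilon T\le\delta$; otherwise $T\ge1/\delta$ and $I$ is exponentially small. Equation (13) then gives $\varepsilon T=O(\delta)$ as well.

We have obtained a unique orbit from $W^u(M_-)$ to the stable fiber of $y_0$. Any pulse that follows the loop must coincide with it. As $\xi\to-\infty$ this orbit approaches an orbit on $M_-$, at an exponential rate larger than $3/2$. Let $y_L$ be the value of that slow orbit at the point where the back crosses $y=0$. Then

$$
y_L=-h\big(c_0^{-1}(c)\big)+O(\varepsilon+A(-T)),
$$

and (11) and (14) give (6).

At fixed $T$, the derivatives of $m$ with respect to $y_0,y_1$ are bounded, so those of the zero $T$ are $O(1/I)$. The $T$-derivatives of $A(-T)$ and $B(0)$ are $o(I)$. Their total derivatives with respect to $y_0,y_1$ are therefore $o(1)$, which proves the claim about the remainders.

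Finally, $M_-$ contains all nearby equilibria, so its flow has the form

$$
y'=-\varepsilon\kappa(y)(y-y_0)(y-y_1),\qquad \kappa=\frac{y_2-y}{c\,|f(y)|}+O(\varepsilon)>0 . \tag{15}
$$

As $\xi$ decreases, the slow orbit tends to $y_0$ if $y_L<y_1$. It leaves the neighborhood of the loop if $y_L>y_1$. ∎

Stability is decided by one eigenvalue, associated with the distance between front and back. Its sign comes from the derivative of the matching function, an idea familiar from [2,13]. Let $\mathcal L_p=\partial^2+c\partial+J(U)$ be the linearization at the pulse, and let $\mathcal X$ be the space with norm $\|e^{c(\xi+T)/2}\Phi\|_{L^2}$.

**Lemma 4.** *Counting multiplicity, the spectrum of $\mathcal L_p$ on $\mathcal X$ in $\operatorname{Re}\lambda\ge-2\lambda_*$ consists of $0$ and*

$$
\lambda_1=(1+o(1))\,c_1\,\frac{dm}{dT}<0 . \tag{16}
$$

*Proof.* Conjugation by the weight gives $L=\partial^2-c^2/4+J(U)$ on $L^2$. At $\varepsilon=0$ we have $J(U_b)=J(U_f)$. Let $L_f$ and $L_b$ be the translates of $L_0$ to the front and to the back. The slow parts of the pulse stay within $O(\delta)$ of $y=\pm1$. Hence the coefficients of $L-L_f$ are $o(1)$ on $\xi\ge-2T/3$, and those of $L-L_b$ are $o(1)$ on $\xi\le-T/3$.

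Choose cutoffs with $j_f^2+j_b^2=1$, supported on these half-lines, whose first two derivatives are $O(1/T)$. On the set $\operatorname{Re}\lambda\ge-2\lambda_*$, $|\lambda|\ge\lambda_*$, Lemma 1 bounds the resolvents of $L_0$ and its adjoint uniformly from $L^2$ to $H^1$. On this set

$$
j_f(L_f-\lambda)^{-1}j_f+j_b(L_b-\lambda)^{-1}j_b
$$

therefore inverts $L-\lambda$ from both sides up to $o(1)$, and $L$ has no spectrum there. Integrating around $|\lambda|=\lambda_*$ shows that the spectral projection of $L$ is $o(1)$-close to the sum of the rank-one projections of $L_f$ and $L_b$. These are localized far apart, so the rank is two. One eigenvalue is $0$, with eigenfunction $U'$, and the other, $\lambda_1$, is real.

Take $\Psi\ne0$ in the range of the adjoint projection of $\mathcal L_p$, with $\langle\Psi,U'\rangle=0$. Then $\mathcal L_p^*\Psi=\lambda_1\Psi$. The weight concentrates $U'$ at the front. So, after normalization, $\Psi$ converges to the adjoint null vector $\Psi_b$ of the back. The convergence holds in the dual of $\mathcal X$ and, by the eigenvalue equation, locally in $C^1$. Lemma 1 gives $\langle\Psi_b,U_b'\rangle\ne0$.

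Let $\Phi=\partial_TU_T$ at the zero of $m$. Away from $\xi=-T$ it satisfies $\mathcal L_p\Phi=-\dot c\,U'$. At $\xi=-T$, the pair $(\Phi,\Phi')$ jumps by $dm/dT$ in the $s$ direction. Green's formula gives

$$
\lambda_1\langle\Psi,\Phi\rangle=\frac{dm}{dT}\,\mathfrak b(\Psi), \tag{17}
$$

where $\mathfrak b(\Psi)$ is the boundary term produced by a unit jump in $s$.

We claim that $\Phi\to U_b'$ in $\mathcal X$. To the left of the jump, a change of $T$ translates the orbit and changes its data by only $O(e^{-3T/2})$. The resulting variation grows at most at a rate $O(\varepsilon)$ along the tail, which the weight absorbs. Since the jump $dm/dT$ tends to zero, convergence also holds on bounded intervals around the back.

On $[-T,0]$ we have $\dot B=O(e^{-3(\xi+T)/2})$, and the equation for $\dot A/A$ gives $\dot A/A=O(B_1+Te^{-3T/2})$. Hence $\dot A$ and $\dot s$ are $O(Te^{-3T/2})$. For $\xi\ge0$, $\Phi=O(e^{-3(\xi+T)/2})$. As $c/2<3/2$, the claim follows.

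To evaluate $\mathfrak b$, set $\varepsilon=0$ and follow the back of speed $c$ up to the section $B_1=\rho$. Continue from the point with the same $A$ and $B$ but with $s=1$. The jump is $1+c_0^{-1}(c)$, whose derivative at $c=2$ is $1/c_1$. The $c$-derivative of this profile lies in $\mathcal X$ and solves the linearized equation with right side $-U_b'$. Green's formula now gives

$$
\mathfrak b(\Psi_b)=c_1\langle\Psi_b,U_b'\rangle .
$$

Inserting this in (17) proves (16). The sign follows from Lemmas 2 and 3. ∎

*Proof of Theorem 1(b).* For $y_1>y_0$ the temporal eigenvalues $\sigma_\pm$ of the node are negative. The essential spectrum in $L^2$ is bounded on the right by the curves $\sigma_\pm-q^2+icq$, $q\in\mathbb R$.

For $\operatorname{Re}\lambda\ge0$, an $L^2$ eigenfunction or generalized eigenfunction decays at $+\infty$ with rates

$$
c/2+\operatorname{Re}\sqrt{c^2/4+\lambda-\sigma_\pm}>c/2 .
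$$

It therefore belongs to $\mathcal X$, and Lemma 4 leaves only the simple eigenvalue $0$. Since $\mathcal L_p$ is sectorial, the rest of the spectrum is bounded away from the imaginary axis. For a semilinear parabolic system, this spectral configuration implies exponential convergence of nearby solutions to a translate of the wave [14]. ∎

We now turn to the boundary of the stability domain, taking both $y_0$ and $y_1$ near $-1$. By (6), $y_L-y_0$ decreases strictly along the diagonal $y_1=y_0$ and vanishes at one point $y_*=-1+o(\delta)$. The boundary thus consists of two $C^1$ arcs that meet there:

- the Heteroclinic I line $y_1=y_L$, for $y_0<y_*$;
- the SNIC line $y_1=y_0$, for $y_0>y_*$.

As in [4], we define the width $\gamma$ through a threshold $\eta$: it is the length of the smallest interval outside which $|y-y_0|\le\eta$. From now on $\varepsilon$ is fixed. For $j=0,1$, the modulus of the spatial eigenvalue of $y_j$ closest to zero is, by (15),

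$$
\Lambda_j=\varepsilon\kappa(y_j)(y_1-y_0).
$$

Consider first the Heteroclinic I line.

**Theorem 2.** *On this line, (3) has a heteroclinic cycle between the node and the saddle. If a point of the line is approached transversally from the stable side, at parameter distance $\Delta$, then for fixed $0<\eta<y_1-y_0$*

$$
\gamma=\frac1{\Lambda_1}\ln\frac1\Delta+O(1). \tag{18}
$$

*Proof.* When $y_L=y_1$, the orbit constructed above lies in the unstable fiber of the saddle and ends at the node. The segment of $M_-$ between $y_0$ and $y_1$ closes the cycle.

Off the line, $y_1-y_L$ is comparable to $\Delta$, because $\partial(y_1-y_L)/\partial y_1=1+o(1)$. The part of the pulse from the back to the leading edge has bounded length. By (15), the tail has length

$$
\int_{y_0+\eta}^{y_L}\frac{dy}{\varepsilon\kappa(y)(y-y_0)(y_1-y)}+O(1)=\frac1{\Lambda_1}\ln\frac1{y_1-y_L}+O(1). \qquad ∎
$$

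The pulse thus remains stable while it carries an arbitrarily long plateau at the unstable saddle state, as the theory of [7] allows. Equation (18) is the law observed in [4]. Here, however, it holds in a parameter region where the temporal system has no saddle loop. The temporal excursion returns to the lower branch at $y\approx-2/\sqrt3$, whereas the pulse returns at $y\approx-1$. The closeness of the two bifurcation lines in [4] is therefore not a general property of the model.

At the SNIC line, let $\Delta$ be the distance in $\mu_1$ at fixed $\mu_2$. The gap $D=y_1-y_0$ and the eigenvalue $\Lambda_0$ are then both asymptotically proportional to $\sqrt\Delta$.

**Theorem 3.** *Approach a point of the SNIC line with $y_0>y_*$. As $D$ and $\eta$ tend to zero, in any ratio,*

$$
\gamma=\frac{1+o(1)}{\Lambda_0}\,\ln\Big(1+\frac D\eta\Big). \tag{19}
$$

*The speed is $c=c_*-K\sqrt\Delta+o(\sqrt\Delta)$ with $K>0$. On the line itself the pulse still exists, with speed $c_*$ and an algebraic tail $y_0-y\simeq1/(\varepsilon\kappa(y_0)|\xi|)$.*

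*Proof.* Here $y_L<y_0$, so the tail approaches the node from below. With $d=y_0-y$, the slow orbit reaches the threshold after a length

$$
\int_\eta^{y_0-y_L}\frac{\mathrm d d}{\varepsilon\kappa(y_0-d)\,d\,(d+D)}=\frac1{\Lambda_0}\ln\Big(1+\frac D\eta\Big)+O\Big(\ln\frac1\eta\Big).
$$

The difference between the pulse and the slow orbit changes $\eta$ only by a factor $1+o(1)$. The rest of the pulse contributes $O(\ln(1/\eta))$. The first term dominates: it is at least of order $\eta^{-1/2}$ if $\eta\ge D^2$, and at least of order $D^{-1}\ln(1/\eta)$ otherwise. This proves (19). Setting $D=0$ in (15) gives the algebraic tail.

As one leaves the line, $y_0$ and $y_1$ move by $-D/2$ and $+D/2$, up to $O(D^2)$. By (6), $\partial c/\partial y_0-\partial c/\partial y_1=c_1+o(1)>0$. This gives the law for the speed. ∎

The speed singularity is the one reported in [5]. Equation (19) settles the question of the width left open in [4]. At a fixed threshold the width does not diverge; for small $\eta$ it saturates near $1/(\varepsilon\kappa(y_0)\eta)$. The power law $\gamma\propto\Delta^{-1/2}$ appears when the threshold is taken as a fixed fraction of the gap $D$.

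In conclusion, the Class-I normal form with equal diffusion has nonlinearly stable traveling pulses on an open set of parameters, and some of them are given by the elementary formula (4). They remain stable up to a heteroclinic line and a SNIC line, where their widths obey (18) and (19). Since a transverse wavenumber $q$ shifts the spectrum by $-q^2$, the corresponding planar pulses are also spectrally stable in any dimension.

The theorems require $\nu+b^2/4$ to be large, with a bound that we have not made explicit. They do not cover the particular values $\nu=1$, $b=2.4$ used in [4,5], nor the Hopf and Heteroclinic II boundaries found there.

---

[1] E. M. Izhikevich, *Dynamical Systems in Neuroscience* (MIT Press, 2007).

[2] C. K. R. T. Jones, Trans. Amer. Math. Soc. **286**, 431 (1984); E. Yanagida, J. Math. Biol. **22**, 81 (1985).

[3] G. B. Ermentrout and J. Rinzel, J. Math. Biol. **11**, 269 (1981).

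[4] A. Arinyo-i-Prats, P. Moreno-Spiegelberg, M. A. Matías, and D. Gomila, *Traveling pulses in Class-I excitable media*, arXiv:2101.01071 (2021).

[5] P. Moreno-Spiegelberg, A. Arinyo-i-Prats, D. Ruiz-Reynés, M. A. Matías, and D. Gomila, Phys. Rev. E **106**, 034206 (2022); arXiv:2203.03287.

[6] M. G. Zimmermann *et al.*, Physica D **110**, 92 (1997); M. Or-Guil, J. Krishnan, I. G. Kevrekidis, and M. Bär, Phys. Rev. E **64**, 046212 (2001).

[7] B. Sandstede and A. Scheel, Nonlinearity **13**, 1465 (2000).

[8] N. Fenichel, J. Differential Equations **31**, 53 (1979); C. K. R. T. Jones, in *Dynamical Systems*, Lecture Notes in Mathematics 1609 (Springer, 1995), p. 44.

[9] M. Krupa and P. Szmolyan, SIAM J. Math. Anal. **33**, 286 (2001).

[10] D. H. Sattinger, Adv. Math. **22**, 312 (1976).

[11] X.-B. Lin, Proc. Roy. Soc. Edinburgh A **116**, 295 (1990).

[12] B. Deng, SIAM J. Math. Anal. **21**, 693 (1990); S. Schecter, J. Differential Equations **245**, 392 (2008).

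[13] B. Sandstede, Trans. Amer. Math. Soc. **350**, 429 (1998).

[14] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840 (Springer, 1981), Ch. 5.
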